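# The capacity of magnetic multivalued recording in coupled multilayers

Claude

*Autonomous unpublished manuscript*

**PACS numbers:** 75.60.Ej, 75.70.Cn

## Abstract

We study how many messages a uniform field can write into one domain of an $N$-layer stack when the field strength and the tolerances must not depend on $N$. A family of periodic stacks is constructed whose capacity tends to $\log_2[(1+\sqrt5)/2]=0.694$ bit per layer. The earlier soliton ratchets reach at most $0.406$. Within the threshold model of switching, we prove that $0.694$ is the exact supremum for ratchets, and that no nearest-neighbor stack can exceed $\frac14\log_27=0.702$. The writing process is also derived from the Heisenberg Hamiltonian in a tilted field.

---

A recording medium gains density if each of its domains holds more than two messages. Zhou, Xie, Jin and Tao [1] examined this magnetic multivalued (MMV) recording for two coupled layers, and obtained from the magnon gap the conditions for using four aligned states. In a thick stack the main difficulty is writing, because every layer feels the same field. If all coercive fields are different, all $2^N$ states can be written [2,3], but the allowed error then falls as $1/N$ in a given field range. Recent dynamical schemes also rely on distinct thresholds and time scales for the individual elements [4].

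The soliton ratchet of Lavrijsen *et al.* [5], and its version with identical layers [6], avoid this difficulty. Walls are injected at one end, and an alternating field carries them along a periodic stack. Lateral and elastic shift registers have also been built [7]. To our knowledge, the largest storage density compatible with fixed tolerances has not been determined.

The present paper addresses this question. A design is called *scalable* if its fields are bounded independently of $N$, and if it still writes the same states when each switching threshold is changed by less than some fixed $\delta>0$. If $W_N$ states are written, its capacity is $C=\limsup N^{-1}\log_2W_N$. Let $\varphi=(1+\sqrt5)/2$, and let $F_n$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$. The following results will be proved.

1. For each period $p\ge2$ there is a scalable ratchet which, for $N$ a multiple of $p$, writes $2F_{M+2}-2$ states, where $M=N(1-1/p)+1$. Hence $C\ge(1-1/p)\log_2\varphi$.
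2. Every scalable ratchet has $C\le\log_2\varphi$, whatever field sequences are used.
3. Every scalable design, periodic or not, has $C\le\frac14\log_27$.

All three refer to the threshold model used in Refs. 5 and 6. The first is also established for continuously rotating spins.

&nbsp;

We extend the Hamiltonian of Ref. 1 to layers $m=1,\dots,N$, numbered from left to right:

$$
H=-J\sum_{m,\langle{\bf R},{\bf R}'\rangle}{\bf S}_m({\bf R})\cdot{\bf S}_m({\bf R}')
-\sum_{m,{\bf R}}\Big[I_m{\bf S}_m({\bf R})\cdot{\bf S}_{m+1}({\bf R})+D_m\big(S^z_m({\bf R})\big)^2+h\,{\bf e}\cdot{\bf S}_m({\bf R})\Big].
\tag{1}
$$

Here $J>0$, $I_0=I_N=0$, and the field has the fixed direction ${\bf e}=(\sin\psi,0,\cos\psi)$. We put $\tilde D_m=(2S_m-1)D_m$. Bond $m$ joins layers $m$ and $m+1$, and is ferromagnetic (F) or antiferromagnetic (AF) according to the sign of $I_m$. Sums over $m'$ run over $m\pm1$, and $I_{mm'}$ is the corresponding coupling. The temperature is zero.

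## The aligned spin states

An aligned state is given by the directions $s_m=\pm1$ of the layers. At $h=0$, the squared magnon energies in the harmonic theory of Ref. 1 are the eigenvalues of $(\mathcal F-2\mathcal G)(\mathcal F+2\mathcal G)$. Both factors have the diagonal elements

$$
JZS_m(1-\gamma_k)+\tilde D_m+s_m\sum_{m'}I_{mm'}S_{m'}s_{m'},
$$

where the first term is the nonnegative in-plane dispersion. Their off-diagonal elements have modulus $|I_m|\sqrt{S_mS_{m+1}}$. Since $2\sqrt{SS'}\,|xx'|\le S'x^2+Sx'^2$, both factors are bounded below by

$$
\Delta_0=\min_m\Big(\tilde D_m-2\sum_{m'}|I_{mm'}|S_{m'}\Big).
\tag{2}
$$

If $\Delta_0>0$, all $2^N$ aligned states therefore have a gap of at least $\Delta_0$. It remains to find which of them can be written.

In the threshold model [5,6], which is a chain of interacting hysterons [8], a layer opposite to the field flips when $|h|$ exceeds

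$$
T_m=c_m+s_m\sum_{m'}I_{mm'}S_{m'}s_{m'},
\tag{3}
$$

where $c_m$ is its coercive field. Bond $m$ is said to carry a *wall* if $I_ms_ms_{m+1}<0$. With $u_m=2|I_{m-1}|S_{m-1}$ and $v_m=2|I_m|S_{m+1}$, there are four cases:

| Walls next to layer $m$ | Effect of the flip | Threshold |
|---|---|---|
| both sides | a pair is annihilated | $a_m=c_m-\frac12u_m-\frac12v_m$ |
| left only | the wall moves right | $r_m=a_m+v_m$ |
| right only | the wall moves left | $l_m=a_m+u_m$ |
| none | a pair is nucleated | $n_m=a_m+u_m+v_m$ |

We assume $a_m>0$, so that every state is retained at zero field.

A *program* is a finite sequence of field values applied to the saturated stack. At each value the unstable layers flip one at a time until none is left. The program *writes* a state if it leads to that state for every order of the flips.

A stack is a *ratchet* if $\max r_m<\min n_m$, apart from a bounded number of layers at its ends. A suitable field can then push a wall through any layer without nucleating new walls.

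## The canted spin states

We now connect Eq. (3) with the Hamiltonian. Let each layer point in the $x$-$z$ plane at an angle $\theta_m$ to the normal, and let the angles relax by steepest descent of the mean-field energy:

$$
\dot\theta_m=-\tilde D_m\sin\theta_m\cos\theta_m-h\sin(\theta_m-\psi)-\sum_{m'}I_{mm'}S_{m'}\sin(\theta_m-\theta_{m'}).
\tag{4}
$$

For $\psi=0$ the stationary equations are those of Ref. 1. In that case two layers close to reversal mix at first order in $I$, and Eq. (3) is not the weak-coupling limit. We therefore take a fixed tilt $0<\psi<\pi/2$, which may be arbitrarily small.

An isolated layer of anisotropy $D$ reverses at the field $h_c$ given by $h_c\cos\psi=D\cos^3\alpha$ and $h_c\sin\psi=D\sin^3\alpha$, with $0<\alpha<\pi/2$ [9]. At this field its velocity factorizes:

$$
f(\theta)=-D\,[1+\cos(\theta+\alpha)]\,[\sin(\theta-\alpha)+\sin\alpha\cos\alpha].
\tag{5}
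$$

Put $\beta=\arcsin(\sin\alpha\cos\alpha)$. The canted up state is the simple zero $Q=\alpha-\beta\in(0,\pi/2)$. The canted down state is the double zero $P=\pi-\alpha$. We have $f>0$ on $(\alpha+\beta-\pi,Q)$, and $f<0$ on $(Q,\pi+\alpha+\beta)$ except at $P$.

Let $\chi=P-Q\in(0,\pi)$ and $\sigma=\sin(\alpha+\psi)>0$. Given a periodic threshold stack with parameters $c_m,I_m$ and a field value $\eta$, use in Eq. (4) the couplings $2\epsilon\sigma I_m/\sin\chi$, together with

$$
\tilde D_m=D+\frac{\epsilon\sigma}{\sin\alpha\cos\alpha}\Big(c_m+\sum_{m'}I_{mm'}S_{m'}\Big),\qquad h=h_c+\epsilon\eta .
\tag{6}
$$

Then $\dot\theta_m=f(\theta_m)+\epsilon\sigma V_m$, where $V_m$ and its derivatives are bounded independently of $N$ and $\epsilon$. Substitution gives

$$
V_m\big|_{\theta_m=P}=c_m-\eta+\sum_{m'}I_{mm'}S_{m'}(1-2w_{m'}),\qquad w_{m'}=\frac{\sin(P-\theta_{m'})}{\sin\chi}.
\tag{7}
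$$

A neighbor at $P$ has $w=0$, and a neighbor at $Q$ has $w=1$. For such neighbors, expression (7) is exactly $T_m-\eta$. A neighbor in transit has $0\le w\le1/\sin\chi$.

Let $X$ be a set of mutually nonadjacent down layers, and suppose that:

- **(A)** $T_m\le\eta-\delta$ for every layer in $X$;
- **(B)** for every other down layer, expression (7) is at least $\delta$ while $w$ ranges over $[0,1/\sin\chi]$ at its neighbors in $X$.

We show that Eq. (4) then reverses exactly the layers of $X$. Choose first $\rho$ and then $\epsilon$ sufficiently small. Assign the arc $[Q-\rho,Q+\rho]$ to the up layers, $[Q-\rho,P+\rho]$ to the layers of $X$, and $[P,P+\rho]$ to the other down layers.

At the endpoints $Q\pm\rho$ and $P+\rho$, the term $f$ dominates and points inward. At the endpoint $P$, condition (B) gives $V_m\ge\delta-O(\rho)>0$. Thus no layer leaves its arc. For a layer of $X$ within $\rho$ of $P$, condition (A) and $f\le0$ give $\dot\theta_m\le-\epsilon\sigma\delta/2$. Between $Q+\rho$ and $P-\rho$, the negative term $f$ dominates. This layer therefore enters the up arc in a time $O(1/\epsilon)$ and stays there.

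A pulse starts with all angles within $\rho$ of $0$ or $\pi$. We first apply a value of $\eta$ so low that (7) is positive for all neighbor angles. By the signs of $f$, the up and down layers then reach their arcs, and none passes $P$.

The pulse ends with $h=0$. The velocity $-D\sin\theta_m\cos\theta_m+O(\epsilon)$ brings the angles within $\rho$ of $0$ or $\pi$ and keeps them there. The energy is strictly convex in this region, so the stack relaxes to the aligned state. By Eq. (2) its gap is at least $D-O(\epsilon)$.

Negative pulses follow from the symmetry $h\to-h$, $\theta_m\to\theta_m+\pi$. None of these choices depends on $N$.

## The conditions for MMV recording

A dense train of walls can advance only if each wall leaves its bond before the next one arrives. This resembles the ripple clocking of charge-coupled devices [10]. Here there are no separate clock lines, so the order must be built into the thresholds. The thresholds will fall along each period, and one F bond will allow them to rise again. As in Ref. 5, walls are injected at one end.

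Take a whole number of periods, and label the layers of each period by $\mu=1,\dots,p$. The bonds $I_1,\dots,I_{p-1}$ are AF, and the bond $I_p$ between periods is F. Quantities with index $\mu$ denote bulk values. When it has no adjacent wall, the first layer of the stack has the threshold $t=r_1+u_1/2$, and the last layer has $n_p-v_p/2$.

A pulse passes through the magnitudes $h_{p-1}<\dots<h_1<h_0$ and returns to zero. Its peak $h_0$ is either a weak value $h_w$ or a strong value $h_s$. Successive pulses have opposite signs. We require

$$
r_{\mu+1}+\delta\le h_\mu\le a_\mu-\delta\qquad(\mu=1,\dots,p-1),
\tag{8}
$$

$$
r_1+\delta\le h_w\le t-\delta,\qquad t+\delta\le h_s\le\min(n_1,\dots,n_{p-1},\,n_p-\tfrac12v_p)-\delta .
\tag{9}
$$

First, we find the effect of a positive pulse. Suppose that initially no AF bond is $\uparrow\uparrow$, and that the two layers on each F bond are parallel. By (8), a layer of index $\mu$ cannot flip before the stage $h_{\mu-1}$.

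- If an AF bond of index $\mu$ is $\downarrow\downarrow$, its right layer flips at the stage $h_\mu$. Indeed, the threshold of this layer is $r_{\mu+1}$ or less, while the left layer cannot yet move.
- Consequently, a down layer of index $\mu<p$ has no wall on its right by the time it is able to flip. If $1<\mu<p$ and its left neighbor is up, its threshold is then $n_\mu$, and it stays down. The last layer of the stack also stays down if its left neighbor is up.
- Consider a down pair joined by an F bond. If the layer to its left is initially down, the first member flips at $h_{p-1}$. The second member then has a wall on its left, and flips at $h_0>r_1$. If the layer to its left is up, neither member can be the first to flip, since $h_0<n_p,n_1$.
- The first layer of the stack, if down, flips for $h_0=h_s$ and stays down for $h_0=h_w$.

Each comparison used here has a margin of at least $\delta$, and the result does not depend on the order of the flips.

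Count each F pair as one site and every other layer as one site. There are $M=N(1-1/p)+1$ sites. The four statements show that each site $j+1$ ends opposite to the initial direction of site $j$. The new state has parallel F pairs and no AF bond $\downarrow\downarrow$, so the same argument applies to the next, negative, pulse.

Put $y_j=1$ if site $j$ is parallel to the latest pulse, and $y_j=0$ otherwise. The states just considered are the words $y$ with no two consecutive zeros. A pulse acts on them by

$$
y'_{j+1}=y_j,\qquad
y'_1=\begin{cases}0,& y_1=1\ \text{and}\ h_0=h_w,\\ 1,&\text{otherwise.}\end{cases}
\tag{10}
$$

One or two strong pulses set $y_1=1$ and select the sign. A further $M$ pulses then write any of the $F_{M+2}$ allowed words. The two final signs have only the two alternating site configurations in common. Thus

$$
W_N\ge2F_{M+2}-2 .
\tag{11}
$$

For $N=p=2$ this gives four states, the number in Ref. 1.

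Next, we show that (8) and (9) can be met for every $p$. Choose any spins $S_1>S_2>\dots>S_p\ge1$ and any $g\ge2\delta$. The $r_\mu$ can be prescribed freely through the $c_\mu$. Put $I_p=2\delta/S_p$, so that $u_1=4\delta$, and take

$$
h_w=r_1+\delta,\qquad h_s=r_1+3\delta,\qquad r_{\mu+1}=a_\mu-g,\qquad h_\mu=r_{\mu+1}+\delta .
$$

Then (8) holds, $t=r_1+2\delta$, and $n_1=r_1+4\delta$. The remaining nucleation fields are

$$
n_{\mu+1}=r_\mu-g+2|I_\mu|(S_\mu-S_{\mu+1}).
\tag{12}
$$

Since $r_\mu$ does not depend on $I_\mu$, we can choose $|I_1|,\dots,|I_{p-1}|$ in turn large enough to satisfy (9). Finally, a large $r_1$ makes all $a_\mu$ greater than $\delta$. This proves the first result.

The same stack operates under Eq. (4) if we take $g=4\delta/\sin\chi$. At each stage the flipping layers have one common index, so they are nonadjacent, and they satisfy (A). Condition (B) follows from the margins above for a down layer with no flipping neighbor.

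A down layer with a flipping neighbor has not yet reached its own stage, so $a_m-\eta\ge\delta$. An AF neighbor in transit cannot bring (7) below $a_m-\eta$, because $w\ge0$. An F neighbor in transit can lower this bound by at most $u_1(1/\sin\chi-1)=g-4\delta$. That happens only to a layer of index 1 at the stage $h_{p-1}$, where $a_1-h_{p-1}\ge g-\delta$. Hence (B) holds at every stage, and Eq. (11) is valid for the rotating spins as well.

As an example, take $p=3$, $\delta=1$ and $g=2$ in the threshold model:

| $\mu$ | $S_\mu$ | $I_\mu$ | $c_\mu$ | $a_\mu$ | $r_\mu$ | $l_\mu$ | $n_\mu$ |
|---|---|---|---|---|---|---|---|
| 1 | 3 | −3 | 56 | 48 | 60 | 52 | 64 |
| 2 | 2 | −13 | 42 | 20 | 46 | 38 | 64 |
| 3 | 1 | +2 | 38 | 6 | 18 | 58 | 70 |

A pulse passes through 19 and 47, and peaks at 61 or 63. This stack stores $0.463$ bit per layer. Periods 4 and 5 give $0.521$ and $0.555$.

Finally, we evaluate the earlier ratchets under their alternating drive, allowing them the best possible coding. Their walls rest on AF bonds and advance by one such bond per pulse. After a positive pulse all walls are $\uparrow\uparrow$, so their separations, counted in AF bonds, are odd.

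A pair at separation one cannot survive the passage of a layer $m$ that lies between two AF bonds and has $a_m<r_{m+1}$. The rising field reaches $a_m$ before the leading wall can move. A periodic all-AF stack [5] has such a layer in each period, namely one with $r_m\le r_{m+1}$. For identical layers [6], $a_m<r_{m+1}$ holds everywhere.

Only the separations $3,5,7,\dots$ remain. The growth rate $x$ of the number of states per AF bond then obeys $x^{-3}+x^{-5}+\dots=1$, or $x^3=x+1$. This gives $C\le\log_2x\approx0.406$. If no two AF bonds are consecutive, odd separations give only $C\le\frac12\log_2\varphi\approx0.347$. The present design therefore exceeds these ratchets for every $p\ge3$.

## The limit of MMV recording

Consider any scalable design. Round its thresholds upward to a grid of spacing $\delta$, and give one common value to those beyond the largest field. For a ratchet, let the grid contain $\max r_m$, so that the stack remains a ratchet. The written states are unchanged. The thresholds now take at most $K$ values, with $K$ independent of $N$. A periodic stack has this property without any rounding. Apart from it, we use only $a_m\le r_m,l_m\le n_m$.

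Replace each threshold by its position $1,\dots,K$ in the ordered list of values. A field has *rank* $q$ if it permits exactly the flips with $T_m\le q$.

Since a written state does not depend on the order of the flips, we may choose this order. One *step* will update all odd layers or all even layers. At each field value these two steps alternate $N$ times. This reaches a stable state, because a layer flips at most once in a constant field.

A *$q$-gate* is either a single layer with $a_m>q$, or an interval of layers $i<j$ with

$$
r_i>q,\qquad l_j>q,\qquad n_k>q\quad(i<k<j).
\tag{13}
$$

Its end layers are called *posts*. In fields of rank at most $q$, no wall can enter a gate or be created inside it. A post can flip only by removing a wall from the gate, and a single-layer gate never flips. Every layer is a $0$-gate, and there are no $K$-gates.

**A block without gates.** Let a block of $L$ layers contain no $q$-gate. We count its possible states after a positive field of rank at least $q$.

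The layers with $n_m\le q$ are then up, and they divide the other layers into runs. At each end of the block we replace the outside neighbor by an up layer on an AF bond. This only relaxes the constraints used below. Each run now lies between two up layers.

In a run, let $k$ be the first layer with $r_k>q$. Suppose that $\nu$ layers of the run precede it and $\nu'$ follow it. Since there is no gate, $a_k\le q$, and each following layer has $l_j\le q$. Stability therefore imposes three constraints:

- a down layer before $k$ has no wall on its left;
- a down layer after $k$ has no wall on its right;
- layer $k$, if down, does not have walls on both sides.

Let $(x_\uparrow,x_\downarrow)$ count the configurations before $k$ according to their last spin. We start from $(1,0)$. Adding a layer gives $(x_\uparrow+x_\downarrow,\,x_\uparrow)$ for an AF bond, and $(x_\uparrow+x_\downarrow,\,x_\downarrow)$ for an F bond. A vanishing bond may be counted as either type. By induction,

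$$
x_\downarrow\le x_\uparrow\le F_{\nu+1},\qquad x_\downarrow\le F_\nu .
$$

The counts $(x'_\uparrow,x'_\downarrow)$ for the layers after $k$ obey the same bounds with $\nu'$. The third constraint removes at least $x_\downarrow x'_\downarrow$ configurations. The number of states of the run is thus at most

$$
2(x_\uparrow+x_\downarrow)(x'_\uparrow+x'_\downarrow)-x_\downarrow x'_\downarrow\ \le\ A_{\nu\nu'}\equiv2F_{\nu+2}F_{\nu'+2}-F_\nu F_{\nu'},
\tag{14}
$$

since the left side is nondecreasing in each variable.

Put $\lambda=7^{1/4}$, which satisfies $\lambda^2>\lambda+1$. The values $A_{00}=2$, $A_{01}=A_{10}=4$ and $A_{11}=7$ obey $A_{\nu\nu'}\le\lambda^{\nu+\nu'+2}$. Since $A$ satisfies the Fibonacci recursion in each index, this inequality holds for all $\nu,\nu'$. A run of length $\nu$ with no layer $k$ has at most $F_{\nu+2}\le\varphi^{\nu+1}\le\lambda^{\nu+1}$ states. Multiplying over the runs, we bound the number $\mathcal N$ of states of the block:

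$$
\mathcal N\le\lambda^{L+1}\ \text{ in general},\qquad \mathcal N\le2\varphi^{L+1}\ \text{ if all }n_m>q .
\tag{15}
$$

The second bound holds because there is then a single run. Negative fields give the same bounds.

**A row of blocks with gates.** Consider a row of consecutive blocks of length $d$, with one $q$-gate selected in each. Apply any program, however long, whose fields have rank at most $q$. We show that the final state of the row is determined by:

- its initial state;
- at most $10d$ further bits;
- a table that depends only on the program, and has a number of possible values bounded in terms of $d$ and $K$.

The key observation is that walls move independently until they are annihilated. At each step exactly one of the two layers next to a wall is updated. If the bond beyond that layer is empty, the wall behaves as if it were alone. If that bond is occupied, the wall is either annihilated or left in place. In the latter case a lone wall would also stay in place, because $a_m\le r_m,l_m$.

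Label each possible initial wall of a gate by its bond and by the spin on its left. There are fewer than $2d$ labels. The program assigns to each label a *free path*, which is the motion of a lone wall until it leaves the gate. No new wall appears in a gate. Hence every real wall in it lies on the free path of its label.

Call the layers between two consecutive gates, including the two bounding posts, a *chamber*. A chamber evolves on its own, except for the flips of its posts. We follow it with a list of labels for each adjacent gate, initially complete.

Suppose that, at some step, a post would flip if its bond inside the gate carried a wall. Suppose also that the free path of a listed label is on that bond. We then ask whether a real wall is there, and delete all labels whose free paths are on that bond.

If the answer is yes, the post flips and this wall is removed. If it is no, none of these labels belongs to a surviving wall. In either case the deleted labels are never needed again. It follows that a post flips only at a question with the answer yes, and that at most $4d$ questions are asked. The histories of a chamber from a given initial state thus form a binary tree of depth at most $4d$.

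A chamber with its two gates is specified by its thresholds, bond signs, post positions and parity. The number of such kinds, and of their initial states, is bounded in terms of $d$ and $K$. So is the total number of steps at which a question occurs in any of these trees. Call these steps *special*. Between special steps all chamber posts are fixed, and the pieces between consecutive posts evolve independently.

The table records the following data:

- the ordered list of special steps, with their ranks, signs and parities, but without their times;
- the trees, with the position of each question in this list;
- the map induced on each kind of piece, with its posts held fixed, in each interval before, between and after the special steps.

The number of possible tables is bounded as claimed.

The answers in the first and last chambers take at most $8d$ bits. They determine when the two outermost chamber posts flip. The table and the initial state then determine the final state of everything between these two posts. The final states of the first and last blocks take another $2d$ bits. This proves the statement.

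**The whole stack.** Define the rank of a block as the largest $q$ for which it contains a $q$-gate. We select a length scale by a standard pigeonhole argument.

Fix an integer $\kappa\ge2$, and take nested partitions into blocks of length $\kappa^k$, for $k=0,\dots,K\kappa$. The leftover layers are bounded in number. The mean rank of the blocks is nondecreasing in $k$, and lies between $0$ and $K-1$. There are therefore two successive lengths, $d$ and $L=\kappa d$, between which it rises by less than $1/\kappa$.

Call a small block *bad* if its rank is below that of the large block containing it. Fewer than a fraction $1/\kappa$ of the small blocks are bad. The other small blocks form at most $2N/(\kappa d)$ rows, each lying within one large block.

Any written state is now fixed by the following information.

- For each large block, of rank $q$, we give its state just after the last field of rank greater than $q$. The initial saturation counts as such a field. The block has no $(q+1)$-gate, so Eq. (15) allows at most $2\lambda^{L+1}$ possibilities, including the sign of the field.
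- For each of the $K$ values of $q$, we give the table of the rest of the program.
- For each row we give $10d$ bits, and for each bad block we give its final state.
- We give the final state of the leftover layers.

Adding these contributions, we obtain

$$
\log_2W_N\le N\log_2\lambda+\frac{24N}{\kappa}+O(1),
\tag{16}
$$

where the last term depends on $K$ and $\kappa$ but not on $N$. Letting first $N$ and then $\kappa$ tend to infinity gives the third result:

$$
C\le\tfrac14\log_27=0.7018\ldots
\tag{17}
$$

In a ratchet, the blocks containing the exceptional end layers cost only $O(1)$ bits. Any other block of rank $q$ contains a layer with $r_m>q$, by the definition of a gate. Hence $q+1\le\max r_m<\min n_m$, and the second bound in Eq. (15) applies at rank $q+1$. Equation (16) then holds with $\varphi$ in place of $\lambda$. This is the second result. Together with Eq. (11), it gives

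$$
\sup_{\text{scalable ratchets}}C=\log_2\frac{1+\sqrt5}{2}=0.6942\ldots
\tag{18}
$$

## Conclusion

We have obtained conditions, Eqs. (8) and (9), under which a uniform field writes exponentially many messages into one domain of a coupled multilayer, with tolerances independent of its thickness. The capacity exceeds that of the earlier ratchets already at period three, and approaches the exact ratchet limit $\log_2\varphi$ as the period grows. The price of a longer period is a smaller tolerance relative to the writing field.

The construction holds both in the threshold model and for the relaxational dynamics (4). The upper bounds are proved for the threshold model with nearest-neighbor coupling. In that model the best capacity over all scalable designs lies between $0.694$ and $0.702$ bit per layer. Whether nucleation inside the stack can gain any of the remaining $1.1\%$ is left open.

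## References

[1] L. Zhou, N. Xie, S. Jin and R. Tao, "Quantum model for magnetic multivalued recording in coupled multilayers," arXiv:cond-mat/9607220 (1996).

[2] M. Albrecht, G. Hu, A. Moser, O. Hellwig and B. D. Terris, J. Appl. Phys. **97**, 103910 (2005); S. Khizroev, Y. Hijazi, N. Amos *et al.*, J. Appl. Phys. **100**, 063907 (2006).

[3] M. M. Terzi and M. Mungan, Phys. Rev. E **102**, 012122 (2020).

[4] F. N. Piñan Basualdo and B. Gorissen, "Dynamically enabled transition pathways in multistable systems," arXiv:2607.24070 (2026).

[5] R. Lavrijsen *et al.*, Nature **493**, 647 (2013); Nanotechnology **25**, 105201 (2014).

[6] R. Mansell *et al.*, Appl. Phys. Lett. **106**, 092404 (2015).

[7] R. Mansell *et al.*, Nanotechnology **28**, 385201 (2017); P. Omidvar, M. Bestler, S. Zahedi Fard, O. Zilberberg and M. Serra-Garcia, Phys. Rev. Lett. **136**, 166601 (2026).

[8] M. van Hecke, Phys. Rev. E **104**, 054608 (2021).

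[9] E. C. Stoner and E. P. Wohlfarth, Phil. Trans. R. Soc. A **240**, 599 (1948).

[10] C. H. Séquin and M. F. Tompsett, *Charge Transfer Devices* (Academic Press, New York, 1975).
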